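\documentclass[11pt,reqno]{amsart}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\cF{\mathcal{F}}

\begin{document}

\title[An elementary proof of singularity]
{An elementary proof of the singularity of a conditional
distribution of an exit time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Krylov showed that the time at which a sum of two independent
Brownian motions leaves an interval has a singular conditional
distribution given one of them, if that one is sufficiently strong.
We prove this, for all strengths, from Lebesgue's differentiation
theorem and one first-moment estimate. The vanishing of the normal
derivative of the conditional density, which is the hard step of
the original proof, then follows as a consequence.
\end{abstract}

\maketitle

\section{Main results}

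Let $w$ and $b$ be independent standard Wiener processes on the
line, let $G=(0,1)$, and let $x_{0}$ be a $G$-valued random variable
independent of $(w,b)$. Given constants $\sigma,\sigma_{1}>0$, put
$$
x_{t}=x_{0}+\sigma_{1}w_{t}+\sigma b_{t},\qquad
\tau=\inf\{t\geq0:x_{t}\notin G\},
$$
$$
\cF^{b}_{t}=\sigma(b_{s}:s\leq t),\qquad
A_{t}=P(\tau\leq t\mid\cF^{b}_{t}).
$$

The purpose of this note is to give a simple proof of the following.

\begin{theorem}\label{main}
For all $\sigma,\sigma_{1}>0$ and any law of $x_{0}$, the process
$A_{t}$ has a modification whose trajectories are continuous,
nondecreasing, and almost surely singular with respect to Lebesgue
measure.
\end{theorem}

The process $A_{t}$ comes from the filtering problem of \cite{KW}.
For small $\sigma_{1}/\sigma$ and $x_{0}$ with a density in
$C^{\infty}_{0}(G)$, Theorem \ref{main} is due to Krylov
\cite[Theorem 1.1]{Kr}. He identifies the solution of the filtering
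equation with a solution of the heat equation in a moving interval,
establishes boundary estimates for it, and shows by the ergodic
theorem and Girsanov's theorem that its normal derivative vanishes.

The simplest earlier argument that we know of is that of Benjamini
and Shamov \cite[Theorem 3.1]{BS}. They treat one barrier and a fixed
starting point, for every $\sigma_{1}/\sigma$. Their argument adapts
to our setting, so we do not claim the removal of the smallness
condition as new. They disintegrate the joint law of the barrier and
the hitting time with respect to the latter, rotate the pair $(w,b)$,
and use Williams' path decomposition to describe the barrier, seen
backward from the hitting time, as a combination of a Bessel process
and a Wiener process. The law of the iterated logarithm then
distinguishes this combination from a Wiener process. Only the sign
of the Bessel process matters there, but the rotation and the sharp
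constant in the law of the iterated logarithm are the core of the
argument. For earlier results on the support of the parabolic
measure of a domain bounded by a Brownian path, see \cite{BN}.

Our proof uses none of these tools. If $A$ is differentiable at $t$,
its slope can be computed from the left, so the slope does not depend
on what $b$ does after $t$. However, with a positive probability that
is the same for all $h$, the process $\sigma b$ keeps pushing $x$
away from $0$ by at least $K\sqrt{h}$ throughout $[t+h,t+2h]$. For
large $K$ this nearly stops the exits through $0$. Hence these exits
contribute nothing to the slope, and neither do the exits through $1$.

To make this precise we need only the independence and scaling of
Brownian increments, the square integrability of $\max_{s\leq2}w_{s}$,
and Lebesgue's theorem: a continuous nondecreasing function has a
finite derivative almost everywhere, and it is singular if and only
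if this derivative is zero almost everywhere
(see \cite[Section 3.5]{Fo}). From \cite[Section 2]{Kr} we keep the
plan of working at a fixed time and bounding the increments of $A$
through the mass near the boundary. Deducing singularity from thin
spots of a measure at small scales is a familiar device for porous
measures and for harmonic measure.

The statement about the normal derivative is not needed for
Theorem \ref{main}, but it can be recovered from it. Write $P^{b}$
and $E^{b}$ for integration with respect to $(x_{0},w)$ with the
trajectory of $b$ frozen. By independence, these are versions of the
conditional probability and expectation given all of $b$. Suppose
that $x_{0}$ has a density $\pi_{0}$, let
$z_{t}=\sigma_{1}w_{t}+\sigma b_{t}$, and set
\begin{equation}\label{density}
\pi_{t}(x)=E^{b}\big[\pi_{0}(x-z_{t})\,
I\{x+z_{s}-z_{t}\in G\text{ for all }s\in[0,t]\}\big].
\end{equation}
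The substitution $x=x_{0}+z_{t}$ shows that
$P^{b}(\tau>t,\,x_{t}\in dx)=\pi_{t}(x)\,dx$. This is the
probabilistic solution of the heat equation considered in \cite{Kr},
written in coordinates in which the interval does not move.

\begin{theorem}\label{normal}
If $\pi_{0}$ is bounded, then for all $\sigma,\sigma_{1}>0$ and each
$t>0$, almost surely
$$
\lim_{x\downarrow0}\frac{\pi_{t}(x)}{x}
=\lim_{x\uparrow1}\frac{\pi_{t}(x)}{1-x}=0.
$$
\end{theorem}

\begin{remark}
For small $\sigma_{1}/\sigma$ this is part of
\cite[Theorem 1.4]{Kr}. A sharper large-time counterpart is due to
Mallein and Mi{\l}o\'s \cite{MM}: the conditional probability of
staying above a Brownian barrier up to time $T$ is
$T^{-\gamma+o(1)}$ with $\gamma>1/2$. We use neither result.
\end{remark}

\begin{remark}
The argument of \cite{BS} describes a null set carrying $dA_{t}$ in
terms of the local behavior of $b$. Ours gives no such description.
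\end{remark}

Section \ref{sec main} contains the whole proof of
Theorem \ref{main}. Theorem \ref{normal} is derived from it in
Section \ref{sec normal}.

\section{Proof of Theorem \protect\ref{main}}\label{sec main}

For $i=0,1$ put
$$
A^{i}_{t}=P^{b}(\tau\leq t,\ x_{\tau}=i).
$$
This is nondecreasing in $t$. It is $\cF^{b}_{t}$-measurable,
because the event involves $b$ only on $[0,t]$. Hence $A^{0}+A^{1}$
is a modification of $A$. For every frozen trajectory of $b$ and
every $t>0$, the variable $x_{t}$ has a density under $P^{b}$, so
$$
P^{b}(\tau=t)\leq P^{b}(x_{t}\in\{0,1\})=0.
$$
Thus $A^{0}$ and $A^{1}$ are continuous. Replacing $(x_{0},w,b)$ with
$(1-x_{0},-w,-b)$ interchanges them, so it suffices to prove that
$A^{0}$ is singular.

Let $F(s)=P(\tau\leq s)$. By the theorems of Lebesgue and Fubini,
almost every $t>0$ has the following two properties: $F$ has a finite
derivative at $t$, and almost surely $A^{0}$ has a finite derivative
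$\alpha\geq0$ at $t$. Fix such a $t$. By the same two theorems, we
only have to show that $\alpha=0$ (a.s.). Being a left derivative,
$\alpha$ can be taken $\cF^{b}_{t}$-measurable. Since it is also a
right derivative,
\begin{equation}\label{slope}
\alpha_{h}:=h^{-1}(A^{0}_{t+2h}-A^{0}_{t+h})\to\alpha
\quad\text{(a.s.) as }h\downarrow0.
\end{equation}

First we note that, for some constant $N$,
\begin{equation}\label{mass}
P(\tau>t,\ x_{t}\leq r)\leq Nr^{2},\qquad r\geq0.
\end{equation}
For $r=0$ the event is empty. For $r>0$ it is independent of the
event $\{x_{t+r^{2}}-x_{t}\leq-r\}$, whose probability $c>0$ does not
depend on $r$, and the two together imply $t<\tau\leq t+r^{2}$. So
the left side of \eqref{mass} is at most $(F(t+r^{2})-F(t))/c$. This
gives \eqref{mass}, since $F$ is bounded and is differentiable at $t$.

Now fix $K>0$, and for $h>0$ introduce
$$
H_{h}=\{\sigma(b_{s}-b_{t})\geq K\sqrt{h}
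\text{ for all }s\in[t+h,t+2h]\},
$$
$$
\xi_{h}=\sigma_{1}h^{-1/2}\max_{t\leq s\leq t+2h}(w_{t}-w_{s}).
$$
By scaling, neither $p:=P(H_{h})$ nor the law of $\xi_{h}$ depends on
$h$. We have $E\xi_{1}^{2}<\infty$. Also $p>0$, because
$b_{t+1}-b_{t}$ is unbounded above and independent of the later
increments of $b$. The event $H_{h}$, the variable $\xi_{h}$, and the
$\sigma$-field $\sigma(x_{0},w_{s},b_{s}:s\leq t)$ are mutually
independent.

If $H_{h}$ occurs, $t+h<\tau\leq t+2h$, and $x_{\tau}=0$, then
$$
0=x_{\tau}\geq x_{t}-\sqrt{h}\,\xi_{h}+K\sqrt{h}.
$$
As $H_{h}$ is determined by $b$, independence and \eqref{mass} yield
\begin{align*}
E(\alpha_{h}I_{H_{h}})
&=h^{-1}P(H_{h},\ t+h<\tau\leq t+2h,\ x_{\tau}=0)\\
&\leq h^{-1}p\,P\big(\tau>t,\ x_{t}\leq\sqrt{h}\,(\xi_{h}-K)_{+}\big)
\leq pN\,E(\xi_{1}-K)_{+}^{2}.
\end{align*}
On the other hand, $\alpha$ is independent of $H_{h}$. Therefore
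$$
p\,E(\alpha\wedge1)=E\big((\alpha\wedge1)I_{H_{h}}\big)
\leq pN\,E(\xi_{1}-K)_{+}^{2}+E(|\alpha-\alpha_{h}|\wedge1).
$$
By \eqref{slope} the last term tends to zero as $h\downarrow0$.
Dividing by $p$, we obtain
$$
E(\alpha\wedge1)\leq N\,E(\xi_{1}-K)_{+}^{2}.
$$
Since $N$ does not depend on $K$, letting $K\to\infty$ gives
$\alpha=0$ (a.s.). \qed

\section{Proof of Theorem \protect\ref{normal}}\label{sec normal}

By symmetry we consider only $x\downarrow0$. Put
$$
q_{t}(y)=P^{b}\big(y+z_{s}-z_{t}\in(0,2)
\text{ for all }s\in[0,t]\big),\qquad
m_{t}(r)=\int_{0}^{r}q_{t}(y)\,dy.
$$
If $x\in G$ and $x\leq y\leq2x$, then
$\pi_{t}(x)\leq q_{t}(y)\sup\pi_{0}$ by \eqref{density}. Integrating
in $y$ gives $x\pi_{t}(x)\leq m_{t}(2x)\sup\pi_{0}$. So it is enough
to show that
\begin{equation}\label{small}
m_{t}(r)=o(r^{2})\quad\text{(a.s.) as }r\downarrow0.
\end{equation}

If \eqref{small} holds at some time $t'\in(0,t)$, it holds at $t$.
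Indeed, imposing the constraint in $q_{t}$ only for $s\in[t-t',t]$
produces a larger function, and this function is $q_{t'}$ computed
for the Wiener process $b_{t-t'+\cdot}-b_{t-t'}$ in place of $b$.
Hence we need \eqref{small} only for almost every $t$.

The function $m_{t}$ does not involve $x_{0}$. From now on let
$x_{0}$ be uniform on $(0,2)$, let $\tau$ be the exit time from
$(0,2)$, and let $A_{t}=P^{b}(\tau\leq t)$. The substitution made
after \eqref{density} gives
$$
m_{t}(r)=2P^{b}(\tau>t,\ x_{t}\leq r).
$$
By Theorem \ref{main}, applied to $x_{t}/2$, and Fubini's theorem,
for almost every $t$ we have $A'_{t}=0$ (a.s.). Fix such a $t$, and
set
$$
t_{n}=t+n^{-2},\qquad
J_{n}=\{\sigma(b_{t_{n}}-b_{t})\leq-1/n\}.
$$
On $J_{n}$, the conditions $\tau>t$, $x_{t}\leq1/n$, and
$w_{t_{n}}\leq w_{t}$ imply $t<\tau\leq t_{n}$. Under $P^{b}$ the
third condition has probability $1/2$ and is independent of the
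first two. Consequently,
$$
I_{J_{n}}\,m_{t}(1/n)\leq4(A_{t_{n}}-A_{t}).
$$
Here $m_{t}(1/n)$ is $\cF^{b}_{t}$-measurable, while $J_{n}$ is
independent of $\cF^{b}_{t}$ and $P(J_{n})=P(J_{1})>0$. It follows
that
$$
P(J_{1})\big(1\wedge n^{2}m_{t}(1/n)\big)
\leq E\big(1\wedge4n^{2}(A_{t_{n}}-A_{t})\mid\cF^{b}_{t}\big).
$$
The right side tends to zero (a.s.) by bounded convergence for
conditional expectations. Since $m_{t}$ is nondecreasing,
\eqref{small} follows. \qed

\end{document}
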